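\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\cid}{\mathrm{cid}}
\newcommand{\Tr}{\mathrm{Tr}}

\title[Normal surface singularities with bounded Tjurina number]{Normal surface singularities\\ with bounded Tjurina number}
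\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two boundedness theorems for a normal complex surface singularity in terms of its Tjurina number $\tau=\dim T^1$. The first says that the geometric genus is at most $(2\tau+1)^8$. The second says that only finitely many topological types occur for given $\tau$ and given multiplicity. For Gorenstein singularities it is enough to fix $\tau$. No quasi-homogeneity or smoothability is assumed. The main tool is a bound for the poles of the dualizing sheaf along arcs, which we derive from the self-duality of reflexive one-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper $(X,0)\subset(\C^n,0)$ is a singular germ of a normal complex surface, minimally embedded, with local ring $(A,\m)$ and multiplicity $m$. We write $\Omega$ for its module of K\"ahler differentials and $\omega$ for its dualizing module. If $\pi:Y\to X$ is a resolution, the \textit{geometric genus} is $p_g:=\dim_\C R^1\pi_*\Or_Y=\dim_\C\omega/\pi_*\omega_Y$.

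\begin{defn}
Let $T^1=\Ext^1_A(\Omega,A)$ be the module of first order deformations of $(X,0)$. The \textit{Tjurina number} of $(X,0)$ is $\tau:=\dim_\C T^1$. We denote by $\ell$ the least integer such that $\m^\ell T^1=0$. Thus $\ell\leqslant\tau$.
\end{defn}

How complicated can a singularity with few deformations be? For a hypersurface the equation is finitely determined, with an order that depends only on $\tau$. In higher codimension most perturbations of the equations are not flat, and even the inequality $\tau\geqslant1$ was a long-standing conjecture \cite[Conjecture II.1.11]{GLS}. It was proved recently by Chen, Hu, Wu and Yau \cite{CHWY}. We show that $\tau$ controls the geometric genus.

\begin{thmx}\label{A}
Every normal surface singularity satisfies
\[p_g\leqslant(2\tau+1)^8.\]
\end{thmx}

For quasi-homogeneous Gorenstein singularities Yau \cite{Ya} proved that $\tau\geqslant p_g+1$. Estimates for other special classes are surveyed in the introduction of \cite{CHWY}. We know of no earlier bound for $p_g$ by a function of $\tau$ that is valid for all normal, or for all Gorenstein, surface singularities. We do not expect the exponent $8$ to be optimal, and we do not know whether a linear bound holds.

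Next we turn to the topology. A generic linear projection exhibits $(X,0)$ as a cover of degree $m$ of $(\C^2,0)$. Let $\Delta$ be its reduced branch curve and $\mu(\Delta)$ the Milnor number of $\Delta$.

\begin{thmx}\label{B}
We have
\[\mu(\Delta)\leqslant 64\,m^6(\ell+1)^3.\]
In particular, normal surface singularities with bounded multiplicity and bounded Tjurina number have only finitely many links and finitely many minimal good resolution graphs.
\end{thmx}

The multiplicity cannot be omitted here, as Mumford's cones show (Example \ref{cones}). This is also the main difficulty in Theorem \ref{A}, whose bound has to be independent of $m$. For Gorenstein singularities the multiplicity is itself bounded by $\tau$, and we obtain an unconditional finiteness statement.

\begin{corx}\label{C}
A normal Gorenstein surface singularity satisfies $m\leqslant2\tau+1$. Hence for each $\tau$ there are only finitely many topological types of normal Gorenstein surface singularities with Tjurina number $\tau$.
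\end{corx}

Both theorems rest on an estimate for the canonical map $\Omega^2\to\omega$. The annihilator $J$ of its cokernel is Piene's $\omega$-Jacobian ideal \cite{Pi}, the center of the Nash blowup when $X$ is Gorenstein. For curves the corresponding map was studied by Bengu\c{s}-Lasnier and Rangachev \cite{BR}, who express its ramification as the multiplicity of the Jacobian ideal minus the complete intersection discrepancy. We bound it for surfaces by deformation theory. Set
\begin{equation}\label{N}
N:=\min\{(2\tau+1)^3,\ 2m(\ell+1)\}.
\end{equation}
We show in Theorem \ref{key} that $\m^N\omega$ is integral over the image of $\Omega^2$. When $X$ is Gorenstein this says that $\m^N\subset\overline J$.

The idea is to restrict a generic projection to an arc in $\C^2$. The reflexive one-forms then give a self-dual lattice. So do the forms that are regular on each sheet separately. If $\tau$ is small, the first lattice is almost contained in the second, and self-duality forces the two to be almost equal. Hence differentials of functions, multiplied by $\omega$, almost separate the sheets. A trace computation shows that this is impossible when $\omega$ has poles of high order.

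Our starting point is the same as that of \cite{CHWY}, namely the description of $T^1$ due to Behnke and Kn\"orrer \cite{BK}. The extension of one-forms to a resolution, the duality count in Proposition \ref{canonical}, and the idea of dualizing along a hyperplane section are taken from \cite{CHWY}, where they are used with $\tau=0$. The holomorphic connection on which that proof turns need not exist when $\tau>0$, and we replace it with a general canonical divisor. The self-duality we use is special to dimension two. It says nothing about the existence of rigid reduced curve singularities, which remains open.

Section \ref{dualizing} relates $T^1$ to differential forms and bounds the variation of $\omega$ along the exceptional divisor. Section \ref{arcs} contains the estimate along arcs. In Section \ref{genus} we prove Theorem \ref{A} and bound the invariant of \cite{BR} for a general hyperplane section. Theorem \ref{B} and Corollary \ref{C} are proved in Section \ref{branch}.

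\section{The dualizing module}\label{dualizing}

We take $X$ to be a small Stein representative, shrunk when needed, and we put $U:=X\setminus\{0\}$. The coordinates on $\C^n$ are $z_1,\ldots,z_n$. The double dual of a module that is locally free on $U$ is its module of sections over $U$. Set $\Omega^{[1]}:=\Omega^{**}$, and write $\Omega\omega$ for the image of $\Omega\otimes\omega$ in $(\Omega\otimes\omega)^{**}$. The elements of $\Omega\omega$ are the sums $\sum_i dz_i\otimes g_i$ with $g_i\in\omega$. By \cite{CHWY} we have $\tau\geqslant1$, so $N\geqslant2$.

\subsection{Deformations and differential forms}
The following lemma is well known (see \cite{BK}).

\begin{lm}\label{dual}
The module $Q:=(\Omega\otimes\omega)^{**}/\Omega\omega$ has length $\tau$ and is annihilated by $\m^\ell$.
\end{lm}

\begin{proof}
Since $A$ is Cohen--Macaulay, $\mathbf{R}\Hom(\Omega,A)=\mathbf{R}\Hom(\Omega\otimes^{\mathbf L}\omega,\omega)$. The module $\mathrm{Tor}_1(\Omega,\omega)$ has finite length, so it has no nonzero map to $\omega$. Therefore $T^1\simeq\Ext^1(\Omega\otimes\omega,\omega)$. By local duality this is the Matlis dual of $H^1_\m(\Omega\otimes\omega)=Q$.
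\end{proof}

For $s\in\omega$ define
\[B_s:=\{\beta\in\Omega^{[1]}:\ \beta\otimes s\in\Omega\omega\}.\]
Multiplication by $s$ embeds $\Omega^{[1]}/B_s$ in $Q$. This gives the next statement.

\begin{cor}\label{Bs}
The module $\Omega^{[1]}/B_s$ has length at most $\tau$ and is annihilated by $\m^\ell$.
\end{cor}

\subsection{A general canonical divisor}
Choose a resolution $\pi:Y\to X$ whose reduced exceptional divisor $E$ has simple normal crossings and for which $\Lb:=\pi^*\omega/\mathrm{torsion}$ is invertible. The sheaf $\Lb$ is generated by $\omega$, and it agrees with $\omega_Y$ on $U=Y\setminus E$.

\begin{prop}\label{canonical}
We have $\dim_\C H^0(E,\Lb|_E)\leqslant2\tau+1$.
\end{prop}

\begin{proof}
Let $s$ be a general linear combination of generators of $\omega$. By Bertini's theorem, its zero divisor $H$ as a section of $\Lb$ is a disjoint union of $d\geqslant0$ discs, which meet $E$ transversally at smooth points $p_1,\ldots,p_d$. A section of $\Lb|_E$ that vanishes at all $p_j$ is $s$ times a holomorphic function on the compact connected curve $E$. So $\dim H^0(E,\Lb|_E)\leqslant d+1$, and it suffices to show that $d\leqslant2\tau$.

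An element $\sum dz_i\otimes g_i$ of $\Omega\omega$ is a holomorphic section of $\Omega^1_Y\otimes\Lb$. Its image in $\Omega^1_E\otimes\Lb$ is zero because the $z_i$ vanish on $E$. In particular, every $\beta\in B_s$ is holomorphic on $Y\setminus H$. It is also holomorphic on $Y\setminus E$, hence on $Y$. By Corollary \ref{Bs}, the cokernel of the first map in the exact sequence
\[H^0(Y,\Omega^1_Y)\hookrightarrow H^0(U,\Omega^1_U)\to H^1_E(Y,\Omega^1_Y)\to H^1(Y,\Omega^1_Y)\to H^1(U,\Omega^1_U)\]
has dimension at most $\tau$. Since $(\Omega^1_Y)^\vee\otimes\omega_Y\simeq\Omega^1_Y$, the finite dimensional spaces $H^1_E(Y,\Omega^1_Y)$ and $H^1(Y,\Omega^1_Y)$ are dual (see \cite{La,Wa}). Counting dimensions, we see that the last map has rank at most $\tau$.

Consider now the sequence
\[0\to\Omega^1_Y\xrightarrow{\ s\ }\Omega^1_Y\otimes\Lb\to(\Omega^1_Y\otimes\Lb)|_H\to0.\]
Choose a $d$-dimensional space $\Sigma$ of sections of the last sheaf that maps isomorphically onto the sum of the fibers of $\Omega^1_E\otimes\Lb$ at the $p_j$. The coboundary $\Sigma\to H^1(U,\Omega^1_U)$ factors through $H^1(Y,\Omega^1_Y)$, so its kernel $\Sigma'$ has dimension at least $d-\tau$. On $H\setminus E$, each $\sigma\in\Sigma'$ is the restriction of some $\tilde\sigma\in(\Omega\otimes\omega)^{**}$, which we choose linearly in $\sigma$.

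Suppose $\tilde\sigma\in\Omega\omega$. Then $\tilde\sigma$ is holomorphic on $Y$, it agrees with $\sigma$ on $H$ by continuity, and it has zero image in $\Omega^1_E\otimes\Lb$. Thus $\sigma=0$. So $\Sigma'$ embeds in $Q$, and $d-\tau\leqslant\tau$.
\end{proof}

\section{The poles of the dualizing module along arcs}\label{arcs}

\subsection{Arcs and generic projections}\label{generic}
Let $\KK=\bigcup_e\C((t^{1/e}))$ be the field of Puiseux series, with valuation $v$ such that $v(t)=1$, and with valuation ring $\OO$. For a vector $w\in\KK^n$ set $v(w):=\min_iv(w_i)$. A dot denotes $d/dt$, so $v(\dot g)\geqslant v(g)-1$ for $g\in\KK$.

An \textit{arc} is a local $\C$-algebra homomorphism $q:A\to\OO$ that does not kill $\m$. We identify it with the point $(q_1,\ldots,q_n)\in\OO^n$, where $q_i=q(z_i)$, and we write $f(q)$ for $q(f)$. The arc is \textit{normalized} if $v(q)=1$. This can always be arranged by replacing $t$ with a rational power of $t$. Since $U$ is smooth, the kernel $T_q\subset\KK^n$ of the Jacobian matrix of $X$ at $q$ is a plane. It contains $\dot q$.

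\smallskip
\noindent\textbf{Convention.} Fix generators of the ideal of $X$. Let $k\subset\C$ be a countable algebraically closed field that contains their Taylor coefficients. When an arc $p$ has been given in advance, we also require that $k$ contain the coefficients of $p$. A \textit{generic projection} is a pair
\[x=\sum_ia_iz_i,\qquad y=\sum_ib_iz_i,\]
where the $2n$ complex numbers $a_i,b_i$ are algebraically independent over $k$.
\smallskip

The tangent cone of $X$ is defined over $k$, so $(x,y)$ is a reduction of $\m$. Hence $A$ is free of rank $m$ over $S:=\C\{x,y\}$, and every arc satisfies
\begin{equation}\label{reduction}
v(q)=\min\{v(x(q)),v(y(q))\}.
\end{equation}
Extend $\partial/\partial a_i$ and $\partial/\partial b_i$ to $k$-derivations of $\C$, and let them act on $\KK$ coefficientwise. If $\partial$ is one of them, then for all $g\in\KK$ and all arcs $q$
\begin{equation}\label{derive}
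v(\partial g)\geqslant v(g)\quad\text{and}\quad\partial q\in T_q.
\end{equation}
The second assertion is the chain rule, since the equations of $X$ have coefficients in $k$. Differentiating with respect to generic coefficients is a classical device in the theory of polar varieties \cite{Te82}.

\begin{lm}\label{unramified}
Let $\gamma\in\OO^2$ be either $(t,0)$, or $(x(p),y(p))$ for a normalized arc $p$ given in advance. Let $q$ be an arc with $(x(q),y(q))=\gamma$. Then $q$ is normalized, and on $T_q$ each $dz_i$ is an $\OO$-linear combination of $dx$ and $dy$.
\end{lm}

\begin{proof}
In both cases the first coordinate of $\gamma$ has valuation $1$ and the second has valuation at least $1$. So $q$ is normalized by \eqref{reduction}. It remains to find vectors in $T_q\cap\OO^n$ on which $(dx,dy)$ takes the values $(1,0)$ and $(0,1)$.

Suppose $q=p$. The module $T_p\cap\OO^n$ is a direct summand of $\OO^n$ of rank two. Its reduction modulo the maximal ideal of $\OO$ is a plane defined over $k$, on which $(x,y)$ is therefore invertible. The claim follows.

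In the remaining cases set $u:=q$ if $\gamma=(t,0)$, and $u:=q-p$ otherwise. Choose $i$ with $v(u_i)=v(u)$, and let $\partial=\partial/\partial a_i$. Then $\partial u=\partial q\in T_q$, and $\partial$ kills $x(u)$ and $y(u)$. Therefore
\[u_i+dx(\partial u)=0\quad\text{and}\quad dy(\partial u)=0.\]
By \eqref{derive} the vector $-\partial u/u_i$ lies in $\OO^n$, and it gives the value $(1,0)$. The derivation $\partial/\partial b_i$ gives $(0,1)$ in the same way.
\end{proof}

\subsection{Two self-dual lattices}\label{lattices}
A \textit{lattice} in a finite dimensional $\KK$-vector space is a finitely generated $\OO$-submodule that spans it. Since $\OO$ is a valuation ring, any two lattices have bases whose vectors are pairwise proportional. Thus sums and intersections of lattices are lattices. Also, if $\Lambda_1\subset\Lambda_2$, then the dual lattices satisfy $\Lambda_1^*/\Lambda_2^*\simeq\Lambda_2/\Lambda_1$. Finally, if an $\OO$-module can be generated by $j$ elements, then so can each of its finitely generated submodules.

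Fix $\gamma$ as in Lemma \ref{unramified}, view it as a homomorphism $S\to\OO$, and set
\[R:=A\otimes_S\OO.\]
By the lemma $R\otimes\KK$ is \'etale over $\KK$. So there are exactly $m$ arcs over $\gamma$, which we call the \textit{sheets}, and evaluation on them gives
\[R\subset\Rb:=\OO^m\subset\KK^m.\]
Write $e_q\in\Rb$ for the idempotent of the sheet $q$. The trace $\Tr:\KK^m\to\KK$ is the sum of the coordinates.

Since $A$ is normal, $\omega$ consists of the forms $g\,dx\wedge dy$ with $\Tr_{A/S}(gA)\subset S$, and this identifies $\omega$ with $\Hom_S(A,S)$. We identify a form with its coefficient $g$. Because $A$ is free over $S$, we get
\[\omega\otimes_S\OO=R^*:=\{g\in\KK^m:\ \Tr(gR)\subset\OO\}.\]
Let $s$ be a general linear combination of generators of $\omega$. On every sheet it has the least valuation among the elements of $\omega$, so $R^*\subset\Rb s$. The \textit{pole order} of $\omega$ on the sheet $q$ is
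\[\eta_q:=-v(s(q)).\]
Dualizing the inclusion $R^*\subset\Rb s$ we obtain
\begin{equation}\label{conductor}
\bigoplus_qt^{\eta_q}\OO e_q\ \subset\ R\ \subset\ R^*\ \subset\ \bigoplus_qt^{-\eta_q}\OO e_q.
\end{equation}

One-forms on $U$ restrict on the sheets to elements of $\KK^mdx\oplus\KK^mdy$. In this space, let $\Lambda$ and $B$ be the $\OO$-spans of $\Omega^{[1]}$ and $B_s$, and set $L:=\Rb\,dx\oplus\Rb\,dy$. Write $\dot z_i\in\Rb$ for the vector whose coordinate on the sheet $q$ is $\dot q_i$.

\begin{prop}\label{selfdual}
We have $B\subset L$. Each of the $\OO$-modules
\[L/B\qquad\text{and}\qquad\Rb s\Big/\sum_i\dot z_iR^*\]
can be generated by $2\tau$ elements and is annihilated by $t^{2\ell}$.
\end{prop}

\begin{proof}
Let $\beta\in B_s$ and write $\beta\otimes s=\sum dz_i\otimes g_i$ with $g_i\in\omega$. By Lemma \ref{unramified} we have $dz_i\in L$. Also $g_i/s\in\Rb$. Hence $B\subset L\cap\Lambda$. The module $\Lambda/B$ is a quotient of $(\Omega^{[1]}/B_s)\otimes_S\OO$, and $x$ maps to $t$ times a unit of $\OO$. By Corollary \ref{Bs}, $\Lambda/B$ can be generated by $\tau$ elements and is annihilated by $t^\ell$. The same then holds for $(L\cap\Lambda)/B$ and for $\Lambda/(L\cap\Lambda)$.

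The wedge product gives a map
\[\Omega^{[1]}\to\Hom_A(\Omega^{[1]},\omega)=\Hom_S(\Omega^{[1]},S).\]
It is an isomorphism, because it is one on $U$ and both modules are reflexive. The module $\Omega^{[1]}$ has depth two, so it is free over $S$. It follows that $\Lambda$ is self-dual for the pairing
\[\langle\beta,\beta'\rangle=\Tr\Big(\frac{\beta\wedge\beta'}{dx\wedge dy}\Big).\]
The lattice $L$ is visibly self-dual too. Therefore $(L\cap\Lambda)^*=L+\Lambda$, and
\[L/(L\cap\Lambda)\simeq(L+\Lambda)/\Lambda\simeq\Lambda/(L\cap\Lambda).\]
This proves the assertion about $L/B$.

Contraction with the vectors $\dot q$ is the $\Rb$-linear map $\xi:L\to\Rb$ with $\xi(dx)=\dot x$ and $\xi(dy)=\dot y$. It is onto since $\dot x$ is a unit, and it sends $dz_i$ to $\dot z_i$. Thus $\xi(B)s\subset\sum\dot z_iR^*$, and the second module is a quotient of $L/B$.
\end{proof}

\subsection{Bounding the pole orders}
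Let $\rho:\Rb\to\C^m$ be the reduction modulo the maximal ideal of $\OO$. The sheets are normalized, so $\rho(\dot z_i)=\rho(z_i/t)$. Let $V\subset\C^m$ be the span of these $n$ vectors, and set $W:=\rho(R^*/s)$. Denote by $VW$ the span of the coordinatewise products of elements of $V$ and $W$.

\begin{lm}\label{VW}
We have $\dim W\leqslant2\tau+1$ and $\dim VW\geqslant m-2\tau$.
\end{lm}

\begin{proof}
Each sheet lifts to $Y$ and passes through a point of $E$ at which $s$ generates $\Lb$. For $g\in\omega$, the coordinates of $\rho(g/s)$ are the values of $g/s$ at these points. They depend only on the image of $g$ in $H^0(E,\Lb|_E)$, so the first bound follows from Proposition \ref{canonical}. The second follows from Proposition \ref{selfdual}, because $VW=\rho(\sum\dot z_iR^*/s)$.
\end{proof}

Call a sheet $q$ \textit{deep} if $\eta_q>2$, and let $D$ be the set of deep sheets. The next result is what makes our bounds independent of $m$.

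\begin{prop}\label{deep}
We have $|D|\leqslant4\tau(\tau+1)$.
\end{prop}

\begin{proof}
The module $\sum z_iR^*$ lies in both $R^*$ and $t\Rb s$. After division by $ts$, its image under $\rho$ is $VW$. By Lemma \ref{VW} and Nakayama's lemma, the module
\[(R^*+t\Rb s)/R^*\simeq t\Rb s/(R^*\cap t\Rb s)\]
can be generated by $2\tau$ elements. Passing to dual lattices, the same holds for
\[R\Big/\Big(R\cap\bigoplus_qt^{\eta_q-1}\OO e_q\Big).\]

Choose a rational $\varepsilon>0$ so small that on every deep sheet $\eta_q-1\geqslant1+\varepsilon$ and $q_i\in\C t+t^{1+\varepsilon}\OO$ for all $i$. Then the image of $R$ in $(\OO/t^{1+\varepsilon})^D$ can be generated by $2\tau$ elements. Let $j$ be the dimension of the projection of $V$ to $\C^D$. The submodule of this image generated by the $z_i$ is isomorphic to $(\OO/t^\varepsilon)^j$. Hence $j\leqslant2\tau$.

The projection of $VW$ to $\C^D$ therefore has dimension at most $2\tau(2\tau+1)$. By Lemma \ref{VW} its codimension is at most $2\tau$. The sum of these two numbers is $4\tau(\tau+1)$.
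\end{proof}

\begin{prop}\label{poles}
Every sheet $q$ satisfies $\eta_q\leqslant N$.
\end{prop}

\begin{proof}
Since $N\geqslant2$, we may assume that $D$ is nonempty. Let $o$ be a sheet for which $\eta:=\eta_o$ is maximal. Let $F$ be the set of deep sheets $q$ with $v(q-o)\leqslant2\ell+1$. For each $q\in F$ choose an index $i(q)$ at which the valuation of $q-o$ is attained.

By \eqref{conductor} we have $t^2e_q\in R$ for $q\notin D$. Hence
\[h:=\Big(t^2-\sum_{q\notin D}t^2e_q\Big)\prod_{q\in F}\big(z_{i(q)}-q_{i(q)}\big)\]
belongs to $R$. It vanishes outside $D\setminus F$. Every $q\in D\setminus F$ satisfies $v(q-o)>2\ell+1$. By the ultrametric inequality, $h$ has the same valuation $c$ on all of these sheets, and
\[c\leqslant2+(|D|-1)(2\ell+1).\]

By Proposition \ref{selfdual} we can write $t^{2\ell}e_os=\sum_i\dot z_ig_i$ with $g_i\in R^*$. Multiply by $h$ and take the trace:
\[t^{2\ell}h(o)s(o)=\sum_i\dot o_i\,\Tr(hg_i)+\sum_{\substack{q\in D\setminus F\\ q\neq o}}\ \sum_i(\dot q_i-\dot o_i)\,h(q)\,g_i(q).\]
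The left-hand side has valuation $2\ell+c-\eta$. Each term of the double sum has strictly larger valuation, because $v(\dot q-\dot o)>2\ell$ and $v(g_i(q))\geqslant-\eta$. The first sum lies in $\OO$, because $h\in R$ and $g_i\in R^*$. Therefore $2\ell+c-\eta\geqslant0$, which gives
\[\eta\leqslant1+|D|(2\ell+1).\]
Since $|D|\leqslant m$, this is at most $2m(\ell+1)$. Since $\ell\leqslant\tau$, and $|D|\leqslant(2\tau+1)^2-1$ by Proposition \ref{deep}, it is also at most $(2\tau+1)^3$.
\end{proof}

\begin{thm}\label{key}
The module $\m^N\omega$ is integral over the image of $\Omega^2$ in $\omega$. In particular, $\m^N\omega\subset\pi_*\omega_Y$. If $X$ is Gorenstein, then $\m^N$ is contained in the integral closure of the $\omega$-Jacobian ideal.
\end{thm}

\begin{proof}
Let $p$ be a normalized arc. Choose a generic projection after $p$, so that $p$ is one of the sheets over $\gamma=(x(p),y(p))$. By Proposition \ref{poles}, for every $\varphi\in\m^N\omega$ the quotient $\varphi/(dx\wedge dy)$ has nonnegative valuation on $p$. This is the valuative criterion for integral dependence.

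Forms in the image of $\Omega^2$ are holomorphic on $Y$. Take $p$ transversal to a component of $E$ at a general point. We see that $\varphi$ has no pole along that component. Finally, if $X$ is Gorenstein, then the image of $\Omega^2$ is $J\omega$, which gives the last assertion.
\end{proof}

\section{The genus bound}\label{genus}

\subsection{A general hyperplane section}
In this section we take $\gamma=(t,0)$. Let $C\subset X$ be the curve $y=0$. It is Cohen--Macaulay and, by Lemma \ref{unramified}, generically reduced. So it is a reduced curve, and its multiplicity is $m$. Let $r$ be its number of branches. A branch of multiplicity $e$ has a parameter $u$ with $x=u^e$. It gives $e$ sheets, obtained by setting $u=\zeta t^{1/e}$ with $\zeta^e=1$.

The map $g\,dx\wedge dy\mapsto g\,dx$ identifies $\omega/y\omega$ with the dualizing module $\omega_C$. Let $\omega_C^{\log}\subset\omega_C$ be the submodule of forms that have at most simple poles on the normalization of $C$.

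\begin{prop}\label{section}
We have $\dim_\C\omega_C/\omega_C^{\log}<(2\tau+1)^5$.
\end{prop}

\begin{proof}
The vectors in $V$ and in $W$ are constant on the sheets of each branch. So $\dim VW\leqslant r$, and Lemma \ref{VW} gives $m-r\leqslant2\tau$. Hence at most $4\tau$ sheets belong to singular branches.

The class of $g\,dx$ modulo $\omega_C^{\log}$ is determined by the coefficients of its poles of order at least two. On a branch of multiplicity $e$ with pole order $\eta$ we have $g\,dx=e\,gu^e\,du/u$. There are at most $e(\eta-1)$ such coefficients if $\eta>1$, that is, $\eta-1$ for each sheet, and none otherwise. We distinguish three kinds of branches.

By Propositions \ref{deep} and \ref{poles}, the branches with deep sheets contribute at most $4\tau(\tau+1)(N-1)$. The other singular branches contribute at most $4\tau$. On each of the remaining branches only the coefficient of $du/u^2$ can occur, and it is a fixed multiple of the corresponding coordinate of $\rho(g/s)$. Together these branches contribute at most $\dim W\leqslant2\tau+1$.

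Put $\kappa=2\tau+1\geqslant3$. The total is at most $(\kappa^2-1)(\kappa^3-1)+3\kappa-2<\kappa^5$.
\end{proof}

By \cite[Section 3]{BR}, the Jacobian multiplicity, the complete intersection discrepancy and the delta invariant of $C$ are related by $e(\Jac(C,0))-\cid(C,0)=2\delta+m-r$. Since $\delta\geqslant m-1$, this number is at least $2m-2$. Its excess over that value is bounded by the Tjurina number of the surface.

\begin{cor}
A generic hyperplane section $C$ of $(X,0)$ satisfies
\[e(\Jac(C,0))-\cid(C,0)<2m-2+2(2\tau+1)^5.\]
\end{cor}

\begin{proof}
The holomorphic forms on the normalization have codimension $\delta$ in $\omega_C$. They have codimension at most $r-1$ in $\omega_C^{\log}$, because the residues of an element of $\omega_C$ sum to zero. Thus $\delta<r-1+(2\tau+1)^5$. Now use $r\leqslant m$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The module $P:=\omega/\pi_*\omega_Y$ has length $p_g$ by \cite{La}, and it does not depend on the resolution. By Theorem \ref{key} it is annihilated by $y^N$. Therefore
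\begin{equation}\label{filtration}
p_g\leqslant N\dim_\C P/yP.
\end{equation}

Choose $Y$ so that the divisor of $y$ is $Z+H$, where $Z\geqslant E$ is exceptional and $H$ is smooth and transversal to $E$. Then $H$ is the normalization of $C$. Consider the residue sequence
\[0\to\omega_Y(E)\to\omega_Y(E+H)\to\omega_H(E)\to0.\]
By the Grauert--Riemenschneider vanishing theorem, $H^1(Y,\omega_Y(E))\simeq H^1(E,\omega_E)\simeq\C$. So the residues of the sections of $\omega_Y(E+H)$ form a subspace of codimension at most one in $H^0(H,\omega_H(E))$.

Such a section is $\varphi/y$ with $\varphi\in H^0(Y,\omega_Y(E-Z))\subset\pi_*\omega_Y$. Up to sign, its residue is the image of $\varphi$ in $\omega_C$. Hence the image of $\pi_*\omega_Y$ in $\omega_C$ meets $\omega_C^{\log}$ in a subspace of codimension at most one. By Proposition \ref{section},
\[\dim_\C P/yP\leqslant1+\dim_\C\omega_C/\omega_C^{\log}\leqslant(2\tau+1)^5.\]
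Combining this with \eqref{filtration} and \eqref{N} gives $p_g\leqslant(2\tau+1)^8$.\qed

\section{The branch curve}\label{branch}

\subsection{The Jacobian ideal}
Let $\Jac(X)=\Fitt_2(\Omega)$ be the ideal generated by the minors of size $n-2$ of the Jacobian matrix of $X$. Set $K:=(n-2)N$. Abhyankar's inequality \cite{Ab} for the Cohen--Macaulay ring $A$ reads $n\leqslant m+1$, so $K\leqslant mN$.

\begin{lm}\label{jacobian}
On every normalized arc $p$, some minor of size $n-2$ of the Jacobian matrix of $X$ has valuation at most $K$.
\end{lm}

\begin{proof}
Choose a generic projection after $p$, and form $R$ as in Section \ref{lattices}. By \eqref{conductor} and Proposition \ref{poles}, $h:=t^Ne_p$ lies in $R$. Differentiating the relations $h\cdot(z_i-p_i)=0$ shows that $t^N$ annihilates
\[\Omega_{R/\OO}\otimes_{R,p}\OO=\Omega_{A/S}\otimes_{A,p}\OO.\]
This module has $n-2$ generators, so its zeroth Fitting ideal contains $t^K$. Finally, $\Fitt_0(\Omega_{A/S})\subset\Jac(X)$.
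\end{proof}

\subsection{Contact between the branches}
Fix a generic projection $(x,y)$, and let $\mathfrak d\in S$ be the determinant of the trace form of $A$ over $S$. Its zero set is $\Delta$. The valuation of $\mathfrak d(t,0)$ is the sum of the valuations of the elementary divisors of $R\subset R^*$, for $\gamma=(t,0)$. By \eqref{conductor} and Proposition \ref{poles} it is at most $2mN$. The same holds for $\mathfrak d(0,t)$, since $(y,x)$ is also a generic projection. Thus $\Delta$ has a reduced Weierstrass equation in $y$ of degree $d\leqslant2mN$. Let $y_1,\ldots,y_d\in\OO$ be its roots for $x=t$.

\begin{prop}\label{contact}
For $j\neq j'$ we have $v(y_j-y_{j'})\leqslant2K$.
\end{prop}

\begin{proof}
Since $\mathfrak d(t,y_j)=0$, there is an arc $q$ over $(t,y_j)$ such that $dx$ and $dy$ are linearly dependent on $T_q$. Evaluating on $\dot q$ we find
\begin{equation}\label{polar}
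dy=\dot y_j\,dx\quad\text{on }T_q.
\end{equation}
Let $q'$ be such an arc over $(t,y_{j'})$.

First we check that $q$ is normalized. Choose $i$ with $v(q_i)=v(q)$, and let $\partial=\partial/\partial a_i$. Differentiating $x(q)=t$ gives $dx(\partial q)=-q_i$. So $dy(\partial q)=-\dot y_jq_i$ by \eqref{polar}, and \eqref{derive} implies $v(\dot y_j)\geqslant0$. Hence $v(y_j)\geqslant1$, and $v(q)=1$ by \eqref{reduction}.

Now put $\partial_i:=\partial/\partial b_i$. Differentiating $x(q)=t$ gives $dx(\partial_iq)=0$, and then $dy(\partial_iq)=0$ by \eqref{polar}. Thus $\partial_iy_j=q_i$ for all $i$. The same holds for $y_{j'}$ and $q'$, so \eqref{derive} yields
\[v(y_j-y_{j'})\leqslant v(q-q').\]
It remains to show that $v(q-q')\leqslant2K$.

By Lemma \ref{jacobian}, among the fixed equations of $X$ there are $f_1,\ldots,f_{n-2}$ such that $df_1\wedge\cdots\wedge df_{n-2}$ has a coefficient of valuation at most $K$ at $q$. Define a vector field $\theta=\sum\theta_i\,\partial/\partial z_i$ by
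\[\theta(g):=\det\frac{\partial(f_1,\ldots,f_{n-2},x,g)}{\partial(z_1,\ldots,z_n)}.\]
The series $\theta_i$ do not involve the numbers $b_1,\ldots,b_n$. At $q$, contracting $df_1\wedge\cdots\wedge df_{n-2}\wedge dx$ with $\dot q\in T_q\cap\OO^n$ gives $\pm df_1\wedge\cdots\wedge df_{n-2}$. Hence $c:=v(\theta(q))\leqslant K$, and $\theta(q)$ spans the kernel of $dx$ on $T_q$.

The function $g:=\theta(y)=\sum b_i\theta_i$ vanishes at $q$ and at $q'$, because $dx$ and $dy$ are dependent on both tangent planes. Choose $i$ with $v(\theta_i(q))=c$. We have $\partial_iq=\lambda\theta(q)$ for some $\lambda\in\KK$, and $v(\lambda)\geqslant-c$ because $\partial_iq\in\OO^n$. Applying $\partial_i$ to $g(q)=0$ gives
\[\theta_i(q)+\lambda\,\theta(g)(q)=0.\]
So $\theta(g)(q)$ has valuation at most $2c\leqslant2K$.

But $\theta(g)$ is the Jacobian determinant of $\Phi:=(f_1,\ldots,f_{n-2},x,g)$, and $\Phi(q)=\Phi(q')$. By Taylor's formula, $d\Phi_q(q'-q)$ has valuation at least $2v(q'-q)$. Multiplying by the adjugate matrix of $d\Phi_q$ we obtain $2K+v(q'-q)\geqslant2v(q'-q)$. Since $q\neq q'$, this is the desired inequality.
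\end{proof}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
By Teissier's formula \cite[Proposition II.1.2]{Te73} and Proposition \ref{contact},
\[\mu(\Delta)+d-1=\sum_{j\neq j'}v(y_j-y_{j'})\leqslant2Kd^2.\]
We have $K\leqslant mN$, $d\leqslant2mN$ and $N\leqslant2m(\ell+1)$. So $\mu(\Delta)\leqslant8m^3N^3\leqslant64\,m^6(\ell+1)^3$.

Plane curve germs with bounded Milnor number have finitely many embedded topological types. The oriented link of $X$ is a cover of $S^3$ of degree $m$ branched along the link of $\Delta$. It is determined by a homomorphism from the finitely generated group of that link to the symmetric group on $m$ letters. Hence only finitely many links occur when $m$ and $\ell$ are bounded, in particular when $m$ and $\tau$ are. The oriented link determines the minimal good resolution graph \cite{Ne}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
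Take $\gamma=(t,0)$. Since $X$ is Gorenstein, $s$ generates $\omega$, and $B_s$ is the image of $\Omega$ in $\Omega^{[1]}$. So $B=\sum R\,dz_i$. The map $\rho$ sends $R$ to the constant vectors. Hence the reduction of $B$ is a subspace of dimension at most $n$ in the reduction $\C^{2m}$ of $L$. By Proposition \ref{selfdual} its codimension is at most $2\tau$. Therefore $2m-2\tau\leqslant n\leqslant m+1$, that is, $m\leqslant2\tau+1$. The finiteness statement now follows from Theorem \ref{B}.
\end{proof}

\begin{ex}\label{cones}
Let $X$ be the cone over a smooth nonhyperelliptic curve of genus $g\geqslant3$, embedded by a complete linear system of degree $m\gg0$. Mumford \cite{Mu} showed that $T^1$ is concentrated in degree zero. It is then the space of first order deformations of the curve together with its line bundle, so $\tau=4g-3$ and $\ell=1$. The link is a circle bundle of Euler number $-m$. Thus infinitely many topological types have the same Tjurina number, and neither the multiplicity in Theorem \ref{B} nor the Gorenstein hypothesis in Corollary \ref{C} can be dropped. All of these cones have $p_g=g$, in agreement with Theorem \ref{A}.
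\end{ex}

\end{document}
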